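\documentclass[11pt,twoside]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf An elementary proof of the Gusi\'c--Tadi\'c criterion
for injective specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $E$ be an elliptic curve over $K(t)$ with a rational point of
order two, where $K$ is a number field. Gusi\'c and Tadi\'c found a condition
on $t_0\in K$ under which specialization at $t_0$ is injective on $E(K(t))$.
We give a short proof of their criterion from unique factorization and the
quadratic formula. It needs neither the Mordell--Weil theorem nor the
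injectivity of specialization on torsion, and one argument covers curves with
one and with three rational points of order two. The proof is valid for every
field $K$ of characteristic zero, and for curves with full rational
$2$-torsion it requires a strictly weaker condition on $t_0$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} 11G05, 14H52.\\
{\it Key words and phrases.} elliptic curve, specialization homomorphism,
$2$-isogeny, unique factorization}}

\section{Introduction}\label{section1}

Let $R$ be a unique factorization domain of characteristic zero with field of
fractions $K$; the basic case is $R=\mathbb Z$, $K=\mathbb Q$. Consider an
elliptic curve
\begin{equation}\label{curve}
E=E(t):\ y^2=f(x)
\end{equation}
over $K(t)$, where $f$ is a monic cubic with coefficients in $R[t]$ and
discriminant $D\neq0$. If $t_0\in K$ is not a zero of $D$, the substitution
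$t\mapsto t_0$ gives an elliptic curve $E(t_0)$ over $K$, and the
specialization map
$$\sigma:E(K(t))\rightarrow E(t_0)(K)$$
is a group homomorphism \cite[Proposition VII.2.1]{AEC}. This is the only fact
about elliptic curves that our proofs use.

Suppose that $K$ is a number field and $E$ is nonconstant. N\'eron
\cite{Neron} showed in 1952 that $\sigma$ is injective for infinitely many
$t_0$, and Silverman \cite{Sil} showed in 1983 that there are only finitely
many exceptions. To compute $E(K(t))$, however, one needs injectivity at a
particular $t_0$. For curves with a rational point of order two, Gusi\'c and
Tadi\'c \cite{GT} gave a practical test for this. It extends their earlier
work \cite{GT0}, which uses an idea of Dujella \cite{Du}. Stoll \cite{Stoll}
recast the test in terms of $2$-descent, and Billingsley \cite{Bi} carried it
over, by base change, to some curves without rational $2$-torsion. See
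\cite{DP} for recent applications.

The test has two forms. In stating them we count $0$ as a square, and we
regard divisors that differ by a unit, such as $h$ and $-h$, as different.

\begin{theorem}\label{full}
In \eqref{curve}, let $f(x)=(x-e_1)(x-e_2)(x-e_3)$ with $e_1,e_2,e_3\in R[t]$,
and let $t_0\in K$ have the following property.

\smallskip\noindent
{\rm (A)} If $h$ is nonconstant and square-free in $R[t]$ and divides one of
the three products $(e_i-e_j)(e_i-e_k)$, $\{i,j,k\}=\{1,2,3\}$, then $h(t_0)$
is not a square in $K$.

\smallskip\noindent
Then $D(t_0)\neq0$ and $\sigma$ is injective.
\end{theorem}

\begin{theorem}\label{one}
In \eqref{curve}, let $f(x)=(x-e_1)(x-e)(x-\bar e)$ with $e_1\in R[t]$ and
with $e,\bar e$ quadratic conjugates over $K(t)$, and let $t_0\in K$ have the
following property.

\smallskip\noindent
{\rm (B)} If $h$ is nonconstant and square-free in $R[t]$ and divides
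$(e_1-e)(e_1-\bar e)$ or $(e-\bar e)^2$, then $h(t_0)$ is not a square in $K$.

\smallskip\noindent
Then $D(t_0)\neq0$ and $\sigma$ is injective.
\end{theorem}

For nonconstant $E$ these are Theorems 1.1 and 1.3 of \cite{GT} when
$R=\mathbb Z$, and Theorems 1.2 and 1.4 of \cite{GT} when $R$ is the subring
$\mathcal R_K$ of a number field chosen there. All of them are immediate
consequences of the next statement, in which the number of rational points of
order two plays no role.

\begin{theorem}\label{main}
In \eqref{curve}, let $f(x)=x^3+Ax^2+Bx$ with $A,B\in R[t]$, and let
$t_0\in K$ have the following property.

\smallskip\noindent
{\rm (C)} If $h$ is nonconstant and square-free in $R[t]$ and divides $B$ or
$A^2-4B$, then $h(t_0)$ is not a square in $K$.

\smallskip\noindent
Then $D(t_0)\neq0$ and $\sigma$ is injective.
\end{theorem}

The earlier proofs that we know follow N\'eron's scheme (see
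\cite[Section 11.1]{Serre} or \cite[Section 2]{Bi}). A descent shows that
$\ker\sigma\subseteq 2E(K(t))$, and a comparison of the $2$-torsion of $E$ and
$E(t_0)$ improves this to $\ker\sigma=2\ker\sigma$. The Mordell--Weil theorem
over $K(t)$ then shows that $\ker\sigma$ is finite, and the injectivity of
specialization on torsion shows that it is trivial. In \cite{GT} the descent
is done twice: by complete $2$-descent for Theorem \ref{full}, and by
$2$-isogeny for Theorem \ref{one}.

We keep the first step of the second descent: the $x$-coordinate of a nonzero
point of $\ker\sigma$ must be a square. This observation is due to Gusi\'c and
Tadi\'c, and it rests on a classical divisibility argument
\cite[Chapter III]{SiTa}; we prove it in full as Lemma \ref{square}. Our
recursion \eqref{rec} is the usual formula for a $2$-isogeny, scaled as in
V\'elu \cite{Velu}. The new ingredient is Lemma \ref{finite}, a pigeonhole
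argument on the divisors of one polynomial. It replaces both the
Mordell--Weil theorem and the theorem on torsion. The comparison of
$2$-torsion also drops out, because at each step we just take a root of a
quadratic equation that has a pole at $t_0$. For this reason a single argument
is enough.

Theorem \ref{main} is proved in Section \ref{section2}. In Section
\ref{section3} we deduce Theorems \ref{full} and \ref{one}, and we show by an
example that condition (C) is strictly weaker than condition (A).

\section{Elliptic curves with a rational $2$-torsion point}\label{section2}

This section contains the proof of Theorem \ref{main}. Here
$D=B^2(A^2-4B)\neq0$. Define polynomials $A_n,B_n\in K[t]$ by $A_0=A$, $B_0=B$
and
\begin{equation}\label{coef}
A_{n+1}=-\frac{A_n}{2},\qquad B_{n+1}=\frac{A_n^2-4B_n}{16}.
\end{equation}
Then $A_{n+2}=A_n/4$ and $B_{n+2}=B_n/16$, so that
\begin{equation}\label{closed}
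(4^kA_n,\,16^kB_n)=
\begin{cases}
(A,\,B)&\text{if }n=2k,\\
(-2A,\,A^2-4B)&\text{if }n=2k-1.
\end{cases}
\end{equation}
The first lemma will turn a nonzero point of $\ker\sigma$ into an infinite
sequence of rational functions. The second says that no such sequence exists.

\begin{lemma}\label{square}
Let $a,b\in R[t]$, and suppose that no nonconstant square-free divisor of $b$
in $R[t]$ takes a square value at $t_0$. If $x\in K(t)$ has a pole at $t_0$
and $x+a+b/x$ is a square in $K(t)$, then $x$ is a square in $K(t)$.
\end{lemma}

\begin{proof}
Let $x+a+b/x=s^2$. The function $s^2/x=1+a/x+b/x^2$ takes the value $1$ at
$t_0$; in particular $s\neq0$. In the unique factorization domain $R[t]$,
write $x=p/q$ with $p,q$ coprime, and $pq=hr^2$ with $h$ square-free. Then
$$x=h\,(r/q)^2\qquad\text{and}\qquad p^2+apq+bq^2=h\,(rs)^2.$$
A prime factor of $h$ divides $pq$. It also divides $p^2+apq+bq^2$, in which
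its exponent is odd. It cannot divide $q$, since it would then divide $p$ as
well. So it divides $p$, hence $bq^2$, hence $b$. Thus $h\mid b$.

Evaluating $h\cdot(s^2/x)=(qs/r)^2$ at $t_0$ shows that $h(t_0)$ is a square
in $K$. By hypothesis $h$ must be constant. Hence $h$ is a square in $K$, and
$x$ is a square in $K(t)$.
\end{proof}

\begin{lemma}\label{finite}
There is no infinite sequence $x_0,x_1,x_2,\ldots$ of elements of $K(t)$, each
with a pole at $t_0$, such that
\begin{equation}\label{rec}
x_{n-1}=x_n+A_n+\frac{B_n}{x_n}\qquad\text{for all }n\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Given such a sequence, write $x_n=p_n/q_n$ with $p_n,q_n$ coprime in $K[t]$.
Then \eqref{rec} reads
$$p_{n-1}p_nq_n=q_{n-1}\,(p_n^2+A_np_nq_n+B_nq_n^2),$$
which gives $q_n\mid q_{n-1}$ and $p_n\mid q_{n-1}B_n$ in $K[t]$. By
\eqref{closed}, all $p_n$ and $q_n$ with $n\geq1$ therefore divide the nonzero
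polynomial $q_0D$. So, up to constant factors, there are only finitely many
different $x_n$.

Dividing \eqref{rec} by $x_n$, we see that $x_{n-1}/x_n$ takes the value $1$
at $t_0$. The same then holds for every quotient $x_m/x_n$, so two terms that
differ by a constant factor are equal. Hence the sequence takes only finitely
many values.

It follows that $(x_{2k-1},x_{2k})$ is one and the same pair $(z,w)$ for
infinitely many $k$. For each of these $k$, by \eqref{closed} and \eqref{rec},
the number $c=4^{-k}$ satisfies
$$z=w+Ac+\frac{B}{w}\,c^2.$$
These numbers are distinct, as $K$ has characteristic zero. But $B\neq0$, so
this equation has at most two roots $c$ in the field $K(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $D(t_0)=0$, then some prime factor of $B$ or of $A^2-4B$ in $R[t]$ vanishes
at $t_0$. Such a factor is nonconstant and violates (C). So $D(t_0)\neq0$.

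Suppose that $\ker\sigma$ contains a point $(x_0,y_0)\neq O$. We shall
contradict Lemma \ref{finite} by constructing $x_1,x_2,\ldots$ that satisfy
\eqref{rec} and have the property
\begin{equation}\label{ind}
x_n\text{ has a pole at }t_0,\quad\text{and}\quad
x_n+A_n+\frac{B_n}{x_n}\text{ is a square in }K(t).
\end{equation}
The function $x_0$ has a pole at $t_0$, for otherwise $y_0$ would be regular
there too, and the point would specialize to an affine point. Also
$x_0+A+B/x_0=(y_0/x_0)^2$. Thus \eqref{ind} holds for $n=0$.

Let $x_n$ satisfy \eqref{ind}, and let $k=\lceil n/2\rceil$. By \eqref{closed}
and (C), Lemma \ref{square} applies to $a=4^kA_n$, $b=16^kB_n$ and $x=4^kx_n$.
It shows that $x_n$ is a square. By \eqref{ind}, $x_n^2+A_nx_n+B_n$ is then a
square as well. By \eqref{coef}, this is the discriminant of the equation
\begin{equation}\label{quad}
X^2-(x_n-A_{n+1})X+B_{n+1}=0,
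\end{equation}
so both roots lie in $K(t)$. Their sum $x_n-A_{n+1}$ has a pole at $t_0$,
hence so does one of them. Call it $x_{n+1}$. Equation \eqref{quad} now says
that
$$x_{n+1}+A_{n+1}+\frac{B_{n+1}}{x_{n+1}}=x_n.$$
This is \eqref{rec} for $n+1$. Since $x_n$ is a square, it also gives
\eqref{ind} for $n+1$, and the construction is complete.
\end{proof}

When $\sigma$ is not injective, the construction leads to a divisor that
violates (C). We illustrate this on a curve taken from \cite[Section 3]{GT}.

\begin{example}
Let $R=\mathbb Z$, $E:y^2=x^3+t^2x^2-x$ and $t_0=0$. The point
$(1/t^2,1/t^3)$ lies in $\ker\sigma$, and $x_0=1/t^2$ is a square. For $n=0$
the roots of \eqref{quad} are $t^2/4$ and $x_1=(t^4+4)/(4t^2)$. Here the
construction stops, because $x_1$ is not a square. Its square-free part is
$h=t^4+4=A^2-4B$, and $h(0)=4$ is a square.
\end{example}

\section{Elliptic curves with one or three rational points of order two}
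\label{section3}

It remains to derive the two forms of the criterion. In both of them $f$ has a
root $e_1\in R[t]$. Let $e_2,e_3$ be the other two roots, in an algebraic
closure of $K(t)$. Then $f(x+e_1)=x^3+Ax^2+Bx$, where $A,B\in R[t]$ and
\begin{equation}\label{shift}
B=(e_1-e_2)(e_1-e_3),\qquad A^2-4B=(e_2-e_3)^2.
\end{equation}
Translation of $x$ by $e_1$ preserves $D$ and commutes with specialization.
By Theorem \ref{main}, we only have to check condition (C) for these $A$ and
$B$.

\begin{proof}[Proof of Theorem \ref{full}]
By \eqref{shift}, $B$ is one of the three products in (A). A square-free
divisor of $A^2-4B$ divides $e_2-e_3$, and hence the product
$(e_2-e_1)(e_2-e_3)$. So (A) implies (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Here $\{e_2,e_3\}=\{e,\bar e\}$, and by \eqref{shift} conditions (B) and (C)
coincide.
\end{proof}

\begin{remark}
For curves with full rational $2$-torsion, (C) does not imply (A). Take
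$R=\mathbb Z$, $e_1=0$, $e_2=1-t^2$, $e_3=1-4t^2$ and $t_0=11$, so that
$$B=(t-1)(t+1)(2t-1)(2t+1),\qquad A^2-4B=9t^4.$$
The four factors of $B$ take the values $10,12,21,23$, and no nonempty
subproduct of these, with either sign, is a square. The nonconstant
square-free divisors of $9t^4$ take the values $\pm11$ and $\pm33$. Thus (C)
holds, and specialization at $11$ is injective. Condition (A) fails, since
$h=3(t+1)$ divides $(e_2-e_1)(e_2-e_3)=3t^2(1-t^2)$ and $h(11)=36$.
\end{remark}

\end{document}
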